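\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=0.85in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\dg}{\,\mathrm d\gamma}
\def\eps{\varepsilon}

\title{Supercritical sharpness and anchored isoperimetry in oriented percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

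\begin{abstract}
We prove that oriented percolation retains the isoperimetry of the host throughout the supercritical phase, on every unimodular transitive graded digraph. The probability that a finite set is cut off from infinity is exponentially small in its minimum cut, and the infinite cluster satisfies the anchored isoperimetric inequality of the host. The undirected versions of these statements were recently shown to hold on all transitive graphs. In contrast, we show that both oriented statements can fail without unimodularity. The proof combines a conservation law for a regeneration process with a sumset inequality.
\end{abstract}

\maketitle

\section{Introduction}

Oriented percolation is the basic model of an infection spreading through space and time. The edges of a directed graph are deleted at random, and one asks where directed paths can still go. In the supercritical regime the infection survives with positive probability. One expects it to do so robustly: stopping it should require cutting about as many edges as would be needed in the original graph. For undirected percolation, this picture has just been confirmed on all transitive graphs. In this paper we establish it for oriented percolation.

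Let $G=(V,E)$ be an infinite, locally finite, vertex-transitive digraph whose underlying graph is connected, and fix $o\in V$. Parallel edges are allowed. An edge $e$ goes from its tail $e^-$ to its head $e^+$, and paths always follow the orientation. We call $G$ \emph{graded} if there is a \emph{height} function $h\colon V\to\ZZ$ with $h(e^+)=h(e^-)+1$ for every edge $e$. We call $G$ \emph{unimodular} if its automorphism group is unimodular. This holds for all Cayley digraphs and all amenable transitive digraphs (see \cite[Section~8.2]{LP16}).

The classical example is $\ZZ^d$ with its standard orientation. More generally, one can take the Cayley digraph of any group with a homomorphism to $\ZZ$ sending all generators to $1$; Heisenberg, lamplighter and Baumslag--Solitar groups have such generating sets. Another example is the space-time graph of any unimodular transitive graph or digraph $H$. It has vertex set $V(H)\times\ZZ$, and an edge from $(u,k)$ to $(v,k+1)$ whenever $v=u$ or $uv\in E(H)$. Percolation on it is the discrete-time contact process on $H$.

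Under $\PP_p$, each edge is open independently with probability $p$. The \emph{cluster} $C_S$ of a set $S$ consists of the vertices that can be reached from $S$ by open paths. We put
\[
\theta(p)\coloneqq\PP_p(|C_o|=\infty),\qquad p_c=p_c(G)\coloneqq\inf\{p\colon\theta(p)>0\}.
\]
For a finite set $W$, let $\partial W$ be the set of edges with tail in $W$ and head outside $W$, and let $\partial_pW$ be the set of open edges in $\partial W$. The \emph{minimum cut} of a finite set $S$ and the \emph{isoperimetric profile} of $G$ are
\[
\Phi_G(S)\coloneqq\min\{|\partial W|\colon S\subseteq W,\ |W|<\infty\},\qquad
\Phi_G(n)\coloneqq\min\{|\partial W|\colon n\le|W|<\infty\}.
\]
For $p<1$, an infinite cluster contains arbitrarily long bare paths, so only an anchored inequality can hold for it. We say that $W$ is \emph{rooted at} $S$ if $S\subseteq W$ and every vertex of $W$ is reached from $S$ by an open path inside $W$. The \emph{anchored profile} of the cluster is
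\[
\Phi_{C_o,o}(n)\coloneqq\inf\{|\partial_pW|\colon W\text{ is rooted at }o,\ n\le|W|<\infty\}.
\]

In the undirected setting, the study of general transitive graphs was initiated by Benjamini and Schramm~\cite{BS96}, and that of anchored expansion by Benjamini, Lyons and Schramm~\cite{BLS99}. Pete~\cite{Pete08} proved anchored isoperimetry for $\ZZ^d$. Hermon and Hutchcroft~\cite{HH21} treated nonamenable graphs and formulated the general conjectures. These were resolved in 2026. Diskin, Easo, Radhakrishnan, Sudakov and Tassion~\cite{DERST26} proved \emph{supercritical sharpness}, that is, the bound $\exp(-c\Phi_G(n))$ on the probability of a finite cluster of size at least $n$. Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven~\cite{DLRSV26} then proved anchored isoperimetry.

For oriented models, the subcritical phase is understood on general transitive graphs (see Aizenman and Jung~\cite{AJ07}). The supercritical theory, on the other hand, was developed for $\ZZ^d$. It rests on planar arguments~\cite{Dur84} and on the block construction of Bezuidenhout and Grimmett~\cite{BG90}, which Grimmett and Hiemer~\cite{GH02} adapted to oriented percolation. On general groups, Swart~\cite{Swa09} studied the expected growth of the contact process. We are not aware of earlier bounds on finite oriented clusters in terms of $\Phi_G$ at this level of generality, nor of an anchored isoperimetric inequality for oriented clusters.

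Our main result gives both, for arbitrary initial sets and all $p>p_c$.

\begin{theorem}\label{thm:main}
Let $G$ be a unimodular transitive graded digraph, and let $p>p_c(G)$. There is $c=c(G,p)>0$ such that, for every finite nonempty set $S\subseteq V$ and every $m\ge1$,
\[
\PP_p\bigl(\text{some finite $W$ rooted at $S$ has }\Phi_G(W)\ge m\text{ and }|\partial_pW|<cm\bigr)\le e^{-cm}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}, there is $c>0$ such that the following hold for all $n\ge1$ and all finite nonempty $S\subseteq V$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{Supercritical sharpness.} We have $(1-p)^{\Phi_G(S)}\le\PP_p(|C_S|<\infty)\le e^{-c\Phi_G(S)}$. Moreover,
\[
\PP_p(n\le|C_o|<\infty)\le e^{-c\Phi_G(n)},\qquad
\PP_p\bigl(C_o\text{ is finite and reaches height }h(o)+n\bigr)\le e^{-cn}.
\]
\item \emph{Anchored isoperimetry.} We have $\PP_p\bigl(\Phi_{C_o,o}(n)<c\Phi_G(n)\bigr)\le e^{-c\Phi_G(n)}$. Almost surely on $\{|C_o|=\infty\}$, we have $\inf_n\Phi_{C_o,o}(n)/\Phi_G(n)>0$.
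\item \emph{Maximal flows.} With probability at least $1-e^{-c\Phi_G(S)}$, there are at least $c\Phi_G(S)$ edge-disjoint infinite open paths starting in $S$.
\item \emph{Transience.} If the underlying graph of $G$ is transient, then almost surely on $\{|C_o|=\infty\}$, so is the undirected graph formed by the open edges of $C_o$.
\end{enumerate}
\end{corollary}

For $\ZZ^d$, part~(d) is due to Benjamini, Pemantle and Peres~\cite{BPP98} for $p$ close to $1$, and to Grimmett and Hiemer~\cite{GH02} for all $p>p_c$.

The undirected theorems need no assumption beyond transitivity. Our second result shows that the oriented ones do.

\begin{theorem}\label{thm:counter}
There is a transitive graded digraph $G$ with $\Phi_G(n)\ge n$ and $p_c(G)\le1/32$ for which the following holds for every $p\in(p_c,1/16]$. Almost surely on $\{|C_o|=\infty\}$, we have $\inf_n\Phi_{C_o,o}(n)/\Phi_G(n)=0$. Moreover, $\PP_p(n\le|C_o|<\infty)$ does not decay exponentially in $n$.
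\end{theorem}

The proofs in \cite{DERST26,DLRSV26} both rest on finding a ball that is likely to be joined to a given set and also to infinity. In a digraph, such a ball may be reached from infinity and lead into the set, which is the wrong direction. Theorem~\ref{thm:counter} shows that this is a real obstruction. We therefore replace the key estimate of \cite{DERST26} by a different argument, based on a conservation law that comes from unimodularity. From there, we pass to Theorem~\ref{thm:main} by the thinning-and-sprinkling scheme of \cite{DLRSV26}. The height function is essential to our argument, and we make no claim about digraphs with directed cycles.

Section~\ref{s:outline} outlines the proof, which occupies Sections~\ref{s:sprinkling}--\ref{s:decay}. Corollary~\ref{cor:main} and Theorem~\ref{thm:counter} are proved in Section~\ref{s:consequences}.

\section{Proof outline}\label{s:outline}

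Until the proof of Theorem~\ref{thm:counter}, we assume that $G$ is as in Theorem~\ref{thm:main}, that $h(o)=0$, and that $p_c<1$. Every element of $\Gamma=\operatorname{Aut}(G)$ shifts $h$ by a constant. By unimodularity, the Haar measure on $\Gamma$ is invariant under left and right translations and under inversion. It can be normalised so that
\begin{equation}\label{eq:haar}
\int_\Gamma f(\gamma x)\dg=\sum_{v\in V}f(v)\qquad\text{for all $x\in V$ and all }f\colon V\to[0,\infty).
\end{equation}
We also use the mass-transport principle: $\sum_yF(x,y)=\sum_yF(y,x)$ for every $\Gamma$-invariant $F\ge0$. In particular, all in-degrees and out-degrees have a common value $d$.

A \emph{level} is a set $\{h=k\}$, and a \emph{slice} is a finite subset of a level. For a slice $A$ and $n\ge0$, let $N^n(A)$ be the set of endpoints of paths of length $n$ in $G$ that start in $A$. Let $N^{-n}(A)$ be the set of starting points of such paths that end in $A$. The sets $\xi_n(A)$ and $\xi_{-n}(A)$ are defined in the same way using open paths. A vertex is \emph{alive} if its cluster is infinite, and \emph{dead} otherwise. A slice is alive if it contains an alive vertex, and dead otherwise. We write $x\to B$ if there is an open path from $x$ to $B$.

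Following \cite{DERST26}, call an edge $e\in\partial W$ a \emph{touch} of the finite set $W$ if there is an infinite open path from $e^+$ that avoids $W$. Let $t_p(W)$ be the \emph{expected} number of touches under $\PP_p$; it is nondecreasing in $p$. Our key estimate is the following.

\begin{proposition}\label{prop:touches}
For every $p\in(p_c,1)$ there is $c>0$ such that $t_p(W)\ge c\Phi_G(W)$ for all finite $W\subseteq V$.
\end{proposition}

In Section~\ref{s:sprinkling} we deduce Theorem~\ref{thm:main} from it. The proof of Proposition~\ref{prop:touches} needs a weak form of sharpness as an input. Put
\[
u_p(n)\coloneqq\PP_p(\xi_n(o)\ne\varnothing,\ o\text{ is dead}),\qquad
\delta_p(m)\coloneqq\sup\{\PP_p(A\text{ is dead})\colon A\text{ is a slice},\ |A|\ge m\}.
\]

\begin{proposition}\label{prop:decay}
For every $p\in(p_c,1)$, the sequences $u_p(n)$ and $\delta_p(m)$ decay faster than any power.
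\end{proposition}

To prove Proposition~\ref{prop:touches}, let $g(x)$ be the probability that all infinite open paths from $x$ meet $W$, given that $x$ is alive. This function equals $1$ on $W$ and vanishes at infinity, so its total variation is at least $\Phi_G(W)$. We bound the total variation by a multiple of $t_p(W)$.

We explore the cluster of an alive vertex until we find a regeneration point. Its law is an invariant Markov kernel $P$, and $g\le Pg$ up to an error of total size $O(t_p(W))$. By unimodularity, $g$ and $Pg$ have the same sum. Hence this one-sided bound forces $\|g-Pg\|_1=O(t_p(W))$. This holds for every order of exploration, and comparing different orders controls the gradient of $g$. Proposition~\ref{prop:decay} ensures that regeneration is quick enough for the errors to be summable.

Proposition~\ref{prop:decay} is proved by bootstrapping the trivial fact that $u_p(n)\to0$. If $u_p(r)\ll1/M$, then an infinite cluster can be followed for $Mr$ levels while keeping only about as many vertices as it has after $r\log M$ levels. Consequently, a set with few touches cuts only few vertices of each nearby level off from infinity. On the other hand, a sumset inequality shows that the expected width of a cluster gains a power of $M$ when its height is multiplied by $\sqrt M$. So a cluster started inside a tall set $W$ soon outgrows the region that $W$ cuts off, and this creates a touch. We obtain $M^{c}$ touches, and after sprinkling this gives $u(Mr)\le\exp(-M^{c'})$.

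\section{Anchored isoperimetry via touches}\label{s:sprinkling}

Fix finite sets $\varnothing\ne S\subseteq\Lambda$. As in \cite{DLRSV26}, call a set $W\subseteq\Lambda$ rooted at $S$ a \emph{$\Lambda$-minimiser} if $|\partial_pW'|>|\partial_pW|$ for every set $W'$ rooted at $S$ with $W\subsetneq W'\subseteq\Lambda$. The following lemma does not rely on Propositions~\ref{prop:touches} and~\ref{prop:decay}.

\begin{lemma}\label{l:sprinkling}
For $0<q<p<1$, there is $C=C(p,q)$ such that, for every integer $k\ge0$,
\[
\sum_{W}\PP_p\bigl(W\text{ is a $\Lambda$-minimiser},\ |\partial_pW|\le k\bigr)\,e^{(p-q)t_q(W)/4}\le C^k.
\]
\end{lemma}

If $C_S\subseteq\Lambda$, then $C_S$ is a $\Lambda$-minimiser with no open boundary edge. Taking $k=0$ and letting $\Lambda\uparrow V$, we get
\begin{equation}\label{eq:finite}
\EE_p\bigl[e^{(p-q)t_q(C_S)/4};\ |C_S|<\infty\bigr]\le1.
\end{equation}
Estimates of this type appear in \cite{Hut23,DERST26}.

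\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p=1$ the event is empty when $c\le1$. Otherwise, fix $q\in(p_c,p)$, and let $c_0$ be the constant given by Proposition~\ref{prop:touches} at $q$. Suppose that $W\subseteq\Lambda$ witnesses the event. Among the rooted supersets of $W$ in $\Lambda$ with at most $|\partial_pW|$ open boundary edges, a largest one is a $\Lambda$-minimiser. It is again a witness, because $\Phi_G$ is monotone under inclusion.

By Lemma~\ref{l:sprinkling} with $k=\lfloor cm\rfloor$, a witness exists in $\Lambda$ with probability at most $C^{\lfloor cm\rfloor}e^{-(p-q)c_0m/4}$. This is at most $e^{-cm}$ when $c$ is small. Now let $\Lambda\uparrow V$.
\end{proof}

For Lemma~\ref{l:sprinkling} we need some deterministic facts. Let $H$ be a finite digraph with a sink $*$ and a set of sources $S\not\ni*$. Define rooted sets and minimisers in $H$ as above, with all edges open and $\Lambda=V(H)\setminus\{*\}$.

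\begin{lemma}\label{l:minimisers}
Let $k\ge0$ be an integer.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are at most $4^k$ minimisers $W$ with $|\partial W|\le k$.
\item A minimiser $W$ remains one when edges with tails outside $W$ are added to $H$.
\item Let $W$ be a minimiser with $|\partial W|\le k$. One can mark at most $2k$ edges so that $W$ remains a minimiser after deleting any set of unmarked edges with head $*$ and tail outside $W$.
\end{enumerate}
\end{lemma}

Part~(i) is the standard bound on the important separators of Marx~\cite{Mar06}; see \cite[Chapter~8]{CFK15}. Part~(ii) is the directed form of an observation in \cite{DLRSV26}. Part~(iii) takes the place of the counting algorithm of that paper. We prove the lemma at the end of the section.

\begin{proof}[Proof of Lemma~\ref{l:sprinkling}]
Couple the $q$- and $p$-configurations using independent uniform edge labels. Put
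\[
\eta=\frac{p-q}{1-q},\qquad\rho=\frac{1-\eta/2}{1-\eta}\ge1+\frac\eta2\ge e^{(p-q)/4}.
\]
Let $\cE_W$ be the event in the statement, and let $\Psi(W)$ be the number of touches of $W$ in the $q$-configuration. We estimate the mean of
\[
\Sigma=\sum_W\one_{\cE_W}\one_{\{\partial_qW=\varnothing\}}\,\rho^{\Psi(W)}
\]
from both sides.

For the lower bound, fix $W$ and condition on the labels of the edges with tail in $W$. These determine $\partial_qW$ and are independent of $\Psi(W)$. By Lemma~\ref{l:minimisers}(ii), both $\one_{\cE_W}$ and $\Psi(W)$ increase when the remaining edges are opened. Harris' and Jensen's inequalities give
\begin{equation}\label{eq:lower}
\EE\Sigma\ge\sum_W\PP(\cE_W,\ \partial_qW=\varnothing)\,\rho^{t_q(W)}\ge(1-q/p)^k\sum_W\PP(\cE_W)\,\rho^{t_q(W)}.
\end{equation}

For the upper bound, reveal the $q$-configuration, and let $K_q$ be its set of alive vertices. If $\partial_qW=\varnothing$, then $W\cap K_q=\varnothing$. We may therefore assume that $S\cap K_q=\varnothing$. Call the edges from $\Lambda\setminus K_q$ to $K_q$ \emph{contacts}, and let $b(W)$ be the number of contacts with tail in $W$. If $\partial_qW=\varnothing$, then $\Psi(W)=b(W)$.

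Next, reveal the $p$-states of all edges other than contacts. The contacts are $q$-closed, so they are now $p$-open independently with probability $\eta$. Write $\mathbf P_s$ for the law under which they are open independently with probability $s$, all other edges being fixed. Let $H$ consist of the open edges with tail in $\Lambda\setminus K_q$, with all vertices outside $\Lambda\setminus K_q$ merged into $*$. For $W\subseteq\Lambda\setminus K_q$, the event $\cE_W$ implies the event $\cE'_W$ that $W$ is a minimiser of $H$ with at most $k$ boundary edges.

Let $F$ be the set of open contacts with tail in $W$. On $\cE'_W$ we have $|F|\le k$. For each possible value $F_0$ with $|F_0|\le k$,
\[
\frac{\mathbf P_{\eta/2}(F=F_0)}{\mathbf P_\eta(F=F_0)}=2^{-|F_0|}\rho^{b(W)-|F_0|}\ge(2\rho)^{-k}\rho^{b(W)}.
\]
Given $F=F_0$, we pass from $\mathbf P_\eta$ to $\mathbf P_{\eta/2}$ by keeping each of the other open contacts with probability $1/2$. By Lemma~\ref{l:minimisers}(iii), this preserves $\cE_W'$ with probability at least $4^{-k}$. Hence, by Lemma~\ref{l:minimisers}(i),
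\[
\sum_W\rho^{b(W)}\,\mathbf P_\eta(\cE'_W)\le(8\rho)^k\sum_W\mathbf P_{\eta/2}(\cE'_W)\le(32\rho)^k.
\]
Thus $\EE\Sigma\le(32\rho)^k$, and \eqref{eq:lower} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:minimisers}]
All sets in this proof contain $S$ and avoid $*$. For such a set $X$, let $X^\circ$ be the set of vertices reached from $S$ by paths inside $X$. Then $X^\circ$ is rooted and $\partial X^\circ\subseteq\partial X$.

(i) Let $\lambda=\min_X|\partial X|$. We show by induction on $2k-\lambda$ that there are at most $2^{2k-\lambda}$ minimisers with at most $k$ boundary edges. If $\lambda>k$, there are none. Otherwise, let $R$ be a largest rooted set with $|\partial R|=\lambda$. For a minimiser $W$, submodularity gives
\[
|\partial(W\cup R)|\le|\partial W|+|\partial R|-|\partial(W\cap R)|\le|\partial W|,
\]
so $R\subseteq W$. If $\lambda=0$, this forces $W=R$. If $\lambda>0$, pick $e\in\partial R$.

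The minimisers with $e^+\notin W$ are minimisers of $H-e$ with at most $k-1$ boundary edges, and the minimum cut of $H-e$ is at least $\lambda-1$. Those with $e^+\in W$ are minimisers for the sources $R\cup\{e^+\}$, whose minimum cut is at least $\lambda+1$ by the choice of $R$. By induction, each of the two classes has at most $2^{2k-\lambda-1}$ members.

(ii) By the first paragraph, a rooted set $W$ with $|\partial W|=j$ is a minimiser if and only if the following holds. For every head $v\ne*$ of an edge of $\partial W$, every set $X\supseteq W\cup\{v\}$ has $|\partial X|\ge j+1$. This condition is preserved when edges with tails outside $W$ are added.

(iii) Again let $j=|\partial W|$. Every $X\supseteq W$ has $|\partial X|\ge j$, so there is an integer flow of value $j$ from $W$ to $*$, with unit capacities. For each $v$ as in~(ii), one augmenting path turns it into a flow of value $j+1$ from $W\cup\{v\}$ to $*$. This path uses only one further edge with head $*$. Mark the at most $2j$ edges with head $*$ that are used by these flows. The flows survive the deletions, and they certify the condition in~(ii).
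\end{proof}

\section{Many touches via regeneration}\label{s:touches}

In this section we deduce Proposition~\ref{prop:touches} from Proposition~\ref{prop:decay}. Fix $p\in(p_c,1)$ and drop it from the notation. Fix a finite nonempty set $W$, and put $t=t_p(W)$. Constants never depend on $W$.

Let $K$ be the set of vertices from which there is an infinite open path avoiding $W$; in particular, $K\cap W=\varnothing$. Define
\[
g(x)=\theta^{-1}\,\PP(x\text{ is alive},\ x\notin K),\qquad
\tau(v)=\PP(v\in K)\,\one_{\{v=e^+\text{ for some }e\in\partial W\}}.
\]
Then $g=1$ on $W$, and $\sum_v\tau(v)\le t$. We will use the following observation twice:
\begin{equation}\label{eq:enter}
\text{an open edge from $V\setminus K$ to $K$ belongs to $\partial W$.}
\end{equation}

The function $g$ is summable. Indeed, closing all edges with tail in $W$ shows that
\[
\theta g(x)\le(1-p)^{-d|W|}\,\PP(x\to W,\ x\text{ is dead}).
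\]
For each $w\in W$, mass transport and Proposition~\ref{prop:decay} give
\[
\sum_x\PP(x\to w,\ x\text{ is dead})=\sum_{j\ge0}\sum_{m\ge1}\PP(|\xi_j(o)|\ge m,\ o\text{ is dead})\le\sum_{j,m}\min\{u(j),\delta(m)\}<\infty.
\]
Therefore
\[
\cV\coloneqq\max_{y\in N^1(o)}\int_\Gamma|g(\gamma o)-g(\gamma y)|\dg
\]
is finite. For $s\in(0,1)$, the set $\{g>s\}$ is finite and contains $W$. Hence
\begin{equation}\label{eq:coarea}
\Phi_G(W)\le\int_0^1|\partial\{g>s\}|\,\mathrm ds\le\sum_{e\in E}|g(e^-)-g(e^+)|\le d\,\cV.
\end{equation}
It remains to prove that $\cV\le Ct$.

\subsection{The regeneration point}
The following construction is a version of the restart arguments of \cite{Dur84,Kuc89}. Following the first alive vertex in a random order is an idea used in \cite{BCDG13}.

Give the vertices of $G$ independent uniform labels, independent of the percolation. Let $A$ be a nonempty, linearly ordered slice, and put $A_j=\xi_j(A)$. We order these sets inductively. Two vertices of $A_{j+1}$ are compared according to the earliest vertices of $A_j$ that send them an open edge, and ties are broken by the labels.

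We now define a sequence of \emph{candidates}. The first candidate is the first vertex of $A$. If the current candidate is alive, we stop and call it $Z$. If it is dead, we go up to the first level that its cluster does not reach. If the set $A_j$ on this level is nonempty, its first vertex is the next candidate; otherwise we stop. Let $T$ be the total number of levels that we go up.

Whether $z$ is a candidate is determined by the labels and the edges below the level of $z$. Thus, given this information, the cluster of a candidate has its unconditioned law. This has three consequences.

First, almost surely there are finitely many candidates, and $Z$ is defined exactly when $A$ is alive.

Second, $T$ is stochastically dominated by the sum of a geometric number of independent copies of $\min\{j\colon\xi_j(o)=\varnothing\}$, each conditioned to be finite. By Proposition~\ref{prop:decay}, every moment of $T$ is bounded uniformly in $A$.

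Third, if we put $\mu_A(z)=\PP(Z=z)$, then
\begin{equation}\label{eq:regen}
\PP(Z=z,\ z\notin K)=\mu_A(z)\,g(z).
\end{equation}
Note that $\mu_A$ has total mass $\PP(A\text{ is alive})$. Also, $\mu_{\gamma A}(\gamma z)=\mu_A(z)$ when $\gamma A$ carries the order induced from $A$.

\begin{lemma}\label{l:loss}
There are functions $w_A\colon V\to[0,\infty)$ with $w_{\gamma A}(\gamma v)=w_A(v)$ and $\sum_vw_A(v)\le C$ such that, for every nonempty ordered slice $A$,
\[
\PP(A\text{ is alive},\ A\cap K=\varnothing)\le\sum_z\mu_A(z)g(z)+\sum_vw_A(v)\tau(v).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:regen}, it suffices to bound the probability that $A\cap K=\varnothing$ and $Z\in K$ by the last sum. On this event, let $y_j$ be the first alive vertex of $A_j$. A vertex sending an open edge to an alive vertex is itself alive. Hence, by the definition of the orders, there is an open edge from $y_j$ to $y_{j+1}$. Moreover, $y_0\notin K$ and $y_T=Z\in K$. By \eqref{eq:enter}, for some $1\le j\le T$ the vertex $y_j$ lies in $K$ and is the head of an edge of $\partial W$.

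For $i,j\ge1$ and $v\in V$, let $\cE_{i,j,v}$ be the event that
\begin{itemize}
\item $v$ is the $i$-th vertex of $A_j$,
\item the $i-1$ vertices preceding it are dead, and
\item all candidates below the level of $A_j$ are dead.
\end{itemize}
We have shown that $\cE_{i,j,v}\cap\{v\in K\}$ occurs for some $i,j$ and some head $v$ of an edge of $\partial W$.

Condition on the labels and on the edges below the level of $v$. Then $\cE_{i,j,v}$ is decreasing in the remaining edges. The event $\{v\in K\}$ is increasing and independent of the conditioning. By Harris' inequality, the required bound holds with $w_A(v)=\sum_{i,j}\PP(\cE_{i,j,v})$.

Finally, for fixed $i$ and $j$ the events $\cE_{i,j,v}$ are disjoint, and each of them implies $T\ge j$. Thus
\[
\sum_vw_A(v)\le\sum_{i,j\ge1}\min\{\delta(i-1),\,\PP(T\ge j)\}\le C.\qedhere
\]
\end{proof}

\subsection{The conservation law and proof of Proposition~\ref{prop:touches}}
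Let $n\ge2$ be a large integer, to be chosen at the end. Put $B=N^n(o)$. For $y\in\{o\}\cup N^1(o)$ and $A\subseteq B$, let $\pi_y(A)=\PP(C_y\cap B=A)$. Sums over $A$ below run over the nonempty subsets of $B$.

For a finite measure $\mu$ on $V$, define the function $\langle\mu\rangle(\gamma)=\sum_z\mu(z)g(\gamma z)$ on $\Gamma$. Put also $g_y(\gamma)=g(\gamma y)$. We write $F\approx F'$ if $\int_\Gamma|F-F'|\dg\le C_nt$, where $C_n$ depends only on $G$, $p$ and $n$.

\begin{lemma}\label{l:conservation}
For every $y\in\{o\}\cup N^1(o)$ and every choice of a linear order on each nonempty subset of $B$,
\[
\theta g_y\approx\sum_A\pi_y(A)\langle\mu_A\rangle.
\]
\end{lemma}

\begin{proof}
Let $F$ be the left-hand side minus the right-hand side. The measure $\sum_A\pi_y(A)\mu_A$ has total mass $\theta$, and $g$ is summable. So \eqref{eq:haar} gives $\int F\dg=0$.

Suppose that $y$ is alive and $y\notin K$. Then $C_y\cap B$ is alive. If it meets $K$, then by \eqref{eq:enter} some $v\in\bigcup_{j\le n}N^j(o)$ lies in $K$ and is the head of an edge of $\partial W$. The probability that it is alive and misses $K$ is bounded by Lemma~\ref{l:loss}, since $C_y\cap B$ is independent of the edges above $B$.

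The same reasoning applies to $\gamma y$ and $\gamma B$ for every $\gamma$. It gives $F(\gamma)\le\sum_vw(v)\tau(\gamma v)$ for a function $w\ge0$ that does not depend on $\gamma$ and satisfies $\sum_vw(v)\le C_n$. By \eqref{eq:haar},
\[
\int|F|\dg=2\int\max\{F,0\}\dg\le2C_nt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:touches}]
Fix an order on each nonempty $A\subseteq B$. Let $\mu_{B,A}$ be the regeneration measure of $B$ for an order that lists $A$ first, in the order fixed for $A$. Apply Lemma~\ref{l:conservation} with $y=o$ to two choices of orders that differ only on $B$. Since $\pi_o(B)>0$, subtracting the two relations gives
\begin{equation}\label{eq:orders}
\langle\mu_{B,A}\rangle\approx\langle\mu_B\rangle.
\end{equation}

When $A$ is listed first, $\xi_j(A)$ with its own order is an initial segment of $\xi_j(B)$ for every $j$. So if $A$ is alive, the constructions for $A$ and for $B$ have the same candidates. It follows that $\nu_A=\mu_{B,A}-\mu_A$ is the law of the regeneration point of $B$, restricted to the event that $A$ is dead.

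Let $y\in\{o\}\cup N^1(o)$, and put
\[
\nu^y=\sum_A\pi_y(A)\nu_A,\qquad\alpha_y=\sum_A\pi_y(A)\ge\theta,\qquad\theta_B=\PP(B\text{ is alive})\ge\theta.
\]
By \eqref{eq:orders} and Lemma~\ref{l:conservation}, we have $\alpha_y\langle\mu_B\rangle\approx\theta g_y+\langle\nu^y\rangle$. The mass of $\nu^y$ is $\alpha_y\theta_B-\theta$, so this can be rewritten as
\begin{equation}\label{eq:compare}
\alpha_y\bigl(\langle\mu_B\rangle-\theta_Bg_y\bigr)\approx\sum_z\nu^y(z)\,(g_z-g_y).
\end{equation}

We show that the right-hand side is small compared with $\cV$. By the triangle inequality and the invariance of Haar measure, $\int|g_z-g_y|\dg\le\operatorname{dist}(y,z)\,\cV$, where $\operatorname{dist}$ is the undirected distance. The regeneration point of $B$ lies within distance $n+1+T$ of $y$. Also,
\[
\sum_A\pi_y(A)\,\PP(A\text{ is dead})\le u(n-1).
\]
By the Cauchy--Schwarz inequality and the uniform bound on $\EE T^2$,
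\[
\sum_z\nu^y(z)\operatorname{dist}(y,z)\le\kappa_n\coloneqq(n+1)\,u(n-1)+C\sqrt{u(n-1)}.
\]
By Proposition~\ref{prop:decay}, $\kappa_n\to0$. Now \eqref{eq:compare} gives
\[
\int\bigl|\langle\mu_B\rangle-\theta_Bg_y\bigr|\dg\le C_nt+\kappa_n\cV/\theta.
\]
The function $\langle\mu_B\rangle$ does not depend on $y$. Using this bound for $o$ and for each of its out-neighbours, we obtain
\[
\theta\,\cV\le2C_nt+2\kappa_n\cV/\theta.
\]
Choose $n$ with $\kappa_n\le\theta^2/4$. Since $\cV$ is finite, we get $\cV\le4C_nt/\theta$. Together with \eqref{eq:coarea}, this proves the proposition.
\end{proof}

\section{Fast decay via growth and bootstrapping}\label{s:decay}

In this section we prove Proposition~\ref{prop:decay}. Of the earlier results we use only \eqref{eq:finite}. Put
\[
\chi_p(n)=\EE_p|\xi_n(o)|=\EE_p|\xi_{-n}(o)|,\qquad\chi_p^*(n)=\max_{0\le j\le n}\chi_p(j);
\]
the two expectations agree by mass transport. Conditioning on $\xi_{n-j}(o)$ shows that $\chi_p(n)\ge\theta(p)\chi_p(j)$ for $j\le n$. That is,
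\begin{equation}\label{eq:monotone}
\chi_p(n)\ge\theta(p)\,\chi^*_p(n).
\end{equation}

We need two tools. The first turns expectations into probabilities, and its proof follows Duminil-Copin and Tassion~\cite{DT16}.

\begin{lemma}\label{l:hitting}
Let $0<p<p+\eps<1$ and $n\ge1$. For every vertex $x$ and every subset $B$ of the level $h(x)+n$,
\[
\PP_{p+\eps}(x\to B)\ge1-\exp\Bigl(-\eps\,\frac{\EE_p|\xi_n(x)\cap B|}{\chi_p^*(n)}\Bigr).
\]
\end{lemma}

\begin{proof}
Work in the finite digraph induced by $\bigcup_{j\le n}N^j(x)$, and discard the vertices of $B$ outside it. Let $s\ge p$, and let $L\supseteq B$ be a set with $x\notin L$. Splitting a path at its first entry into $L$ gives
\[
\EE_p|\xi_n(x)\cap B|\le\chi_p^*(n)\sum_{e\colon e^-\notin L,\ e^+\in L}\PP_s(x\to e^-\text{ outside }L).
\]
Under $\PP_s$, the event that $\{v\colon v\to B\}=L$ depends only on the edges with head in $L$. Given this event, the sum above is the expected number of pivotal edges for $\{x\to B\}$. Russo's formula therefore gives
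\[
\frac{\mathrm d}{\mathrm ds}\PP_s(x\to B)\ge\bigl(1-\PP_s(x\to B)\bigr)\frac{\EE_p|\xi_n(x)\cap B|}{\chi_p^*(n)}.
\]
Integrate over $s\in[p,p+\eps]$.
\end{proof}

The second tool says that the expected width grows at least polynomially between any two scales. We prove it in Subsection~\ref{ss:growth}.

\begin{lemma}\label{l:growth}
For every $p_0\in(p_c,1)$, there are $p_1\in(p_0,1)$ and constants $a,\beta,c,C_1>0$ with the following property. If $N\ge n\ge1$, $p_0\le p<p+\eps\le p_1$ and $\eps\ge C_1n^{-\beta}$, then
\[
\chi_{p+\eps}(N)\ge c\,(N/n)^a\,\chi_p^*(n).
\]
\end{lemma}

\subsection{Tall sets and proof of Proposition~\ref{prop:decay}}
Let $p_*\in(p_c,1)$ be the parameter at which we want to prove the proposition. Fix $p_0\in(p_c,p_*)$, and take the constants of Lemma~\ref{l:growth}. We may assume that $p_1<p_*$ and $a\le1$. In this subsection, $\theta$ denotes $\theta(p_0)$, and $b=a/3$. For an integer $M\ge2$, put
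\[
J=J(M)=\lceil\theta^{-1}\log(4M/\theta)\rceil.
\]
Given a finite nonempty set $W$, define $K$ as in Section~\ref{s:touches}. Call a vertex $x$ \emph{$p$-shaded} if $\PP_p(x\in K)<\theta^2/4$. All vertices of $W$ are $p$-shaded.

\begin{lemma}\label{l:shade}
Let $p\ge p_0$, and let $r\ge1$ and $M\ge2$ be integers with $u_p(r)\le\theta/(4M)$. If $k+Mr>\max_Wh$, then the number of $p$-shaded vertices on level $k$ is at most
\[
4\theta^{-2}J\,\chi_p^*(Jr)\,t_p(W).
\]
\end{lemma}

\begin{proof}
For a vertex $x$, we define a thin part of its cluster by choosing a new \emph{founder} every $r$ levels and following only the $J$ most recent founders. Put $z_0=x$ and $\zeta_0(x)=\{x\}$. Suppose that the founders $z_0,\dots,z_i$ have been defined. For $ir<j\le(i+1)r$, let $\zeta_j(x)$ be the set of vertices on level $h(x)+j$ that lie in the cluster of some $z_\ell$ with $i-J<\ell\le i$. If $\zeta_{(i+1)r}(x)$ is nonempty, choose $z_{i+1}$ uniformly from it. Otherwise stop, and let all later sets be empty. Write $\zeta(x)=\bigcup_j\zeta_j(x)$.

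Every vertex of $\zeta(x)$ is reached from $x$ by an open path inside $\zeta(x)$. The set $\zeta_j(x)$ is independent of the edges above its level. Hence $\EE|\zeta_j(x)|\le J\chi_p^*(Jr)$. By mass transport, for every vertex $v$,
\begin{equation}\label{eq:load}
\sum_{x\colon h(x)=k}\PP(v\in\zeta(x))\le J\chi_p^*(Jr).
\end{equation}

If $z_M$ is undefined, then either $x$ is dead or $J$ consecutive founders are dead. In the second case, either some founder $z$ is dead although $\xi_r(z)\ne\varnothing$, or $J$ consecutive founders $z$ have $\xi_r(z)=\varnothing$. Whether $\xi_r(z_i)$ is empty is known before $z_{i+1}$ is chosen. Therefore
\[
\PP(z_M\text{ is defined})\ge\theta-Mu_p(r)-M(1-\theta)^J\ge\theta/2.
\]
So $z_M$ is defined and alive with probability at least $\theta^2/2$.

Let $h(x)=k$, and suppose that this event occurs. Since $z_M$ lies above $W$, it belongs to $K$. Follow an open path from $x$ to $z_M$ inside $\zeta(x)$. If it avoids $W$, then $x\in K$. Otherwise, its last edge leaving $W$ is a touch. The events $\{e^-\in\zeta(x)\}$ and $\{e^+\in K\}$ are independent, so
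\[
\frac{\theta^2}2\le\PP_p(x\in K)+\sum_{e\in\partial W}\PP(e^-\in\zeta(x))\,\PP_p(e^+\in K).
\]
Sum this inequality over the shaded vertices $x$ on level $k$, and apply \eqref{eq:load}.
\end{proof}

Call $W$ \emph{$n$-tall} if it meets each of the levels $\max_Wh-n+1,\dots,\max_Wh$.

\begin{lemma}\label{l:tall}
There are constants $M_*$ and $c_1>0$ such that the following holds. Suppose that $M\ge M_*$, $p_0\le p<p+2\eps\le p_1$, $\eps\ge C_1r^{-\beta}$ and $u_p(r)\le\theta/(4M)$. Then every finite $Mr$-tall set $W$ satisfies $t_{p+2\eps}(W)\ge c_1\eps M^b$.
\end{lemma}

\begin{proof}
We may assume that $t_p(W)\le M^b$. Put $n=\lfloor\sqrt M\rfloor r$, which is at least $Jr$ when $M_*$ is large. Lemma~\ref{l:growth} gives
\[
\chi_{p+\eps}(n)\ge c\,\bigl(\lfloor\sqrt M\rfloor/J\bigr)^a\chi_p^*(Jr).
\]
Recall that $J=O(\log M)$ and $b<a/2$. By Lemma~\ref{l:shade}, if $M_*$ is large, then each level above $\max_Wh-Mr$ contains at most $\chi_{p+\eps}(n)/2$ vertices that are $p$-shaded.

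Let $k=\max_Wh+1-in$ with $1\le i\le\lfloor\sqrt M\rfloor$, and choose $x\in W$ on level $k$. Sample the percolation at parameter $p+2\eps$. Let $B$ be the part of $K$ on level $k+n$; it is independent of the edges below that level. Put
\[
\varphi(B)=\frac1{\chi^*_{p+\eps}(n)}\sum_{y\in B}\PP_{p+\eps}(x\to y)\in[0,1].
\]
Each vertex of level $k+n$ that is not $p$-shaded lies in $B$ with probability at least $\theta^2/4$. Using \eqref{eq:monotone}, we get $\EE\varphi(B)\ge\theta^3/8$. By Lemma~\ref{l:hitting},
\[
\PP_{p+2\eps}(x\to B)\ge\EE\bigl[1-e^{-\eps\varphi(B)}\bigr]\ge\eps\theta^3/16.
\]
If $x\to B$, then $W$ has a touch whose tail has height in $[k,k+n)$. These intervals are disjoint for different $i$. Hence $t_{p+2\eps}(W)\ge\lfloor\sqrt M\rfloor\,\eps\theta^3/16$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Given integers $M_0$ and $r_0$, define
\[
\eps_i=2^{-i}\,\frac{p_1-p_0}6,\qquad s_0=p_0,\qquad s_{i+1}=s_i+3\eps_i,\qquad M_{i+1}=M_i^2,\qquad r_{i+1}=M_ir_i.
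\]
Note that $s_i\le p_1$ for all $i$. First choose $M_0\ge M_*$ so large that $M_0^\beta\ge2$ and
\[
\exp(-c_1\eps_i^2M_i^b/4)\le\theta/(4M_{i+1})\qquad\text{for all }i\ge0.
\]
Then choose $r_0$ so large that $u_{p_0}(r_0)\le\theta/(4M_0)$ and $\eps_0\ge C_1r_0^{-\beta}$. It follows that $\eps_i\ge C_1r_i^{-\beta}$ for all $i$.

Suppose that $u_{s_i}(r_i)\le\theta/(4M_i)$. By Lemma~\ref{l:tall},
\begin{equation}\label{eq:step}
t_{s_i+2\eps_i}(W)\ge c_1\eps_iM_i^b\qquad\text{for every finite $r_{i+1}$-tall set $W$.}
\end{equation}
If $C_o$ is finite and reaches level $r_{i+1}$, then it is $r_{i+1}$-tall. So \eqref{eq:finite} gives $u_{s_{i+1}}(r_{i+1})\le\theta/(4M_{i+1})$. By induction, \eqref{eq:step} holds for all $i$. Since $r_{i+2}\le r_0M_i^4$, we conclude that, for all large $n$,
\begin{equation}\label{eq:tall}
t_{p_1}(W)\ge n^{b/5}\qquad\text{for every finite $n$-tall set $W$.}
\end{equation}
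By \eqref{eq:finite} again, for each $p\in(p_1,1)$ and all large $n$,
\begin{equation}\label{eq:stretched}
u_p(n)\le\exp\bigl(-(p-p_1)\,n^{b/5}/4\bigr).
\end{equation}
This proves the claim about $u_{p_*}$.

For the claim about $\delta_{p_*}$, fix $p_2\in(p_1,p_*)$. Let $m$ be large, and put $M=\lceil\exp((\log m)^{b/10})\rceil$. By \eqref{eq:stretched}, we have $u_{p_2}(r)\le\theta/(4M)$ for some $r=O(\sqrt{\log m})$. Then $Jr=o(\log m)$, and so
\[
J\chi^*_{p_2}(Jr)\le Jd^{Jr}=m^{o(1)}.
\]
Let $A$ be a slice with $|A|\ge m$, and let $W$ be a possible finite value of $C_A$. The heights of $W$ form an interval that starts at the level of $A$. If $W$ is $M$-tall, then $t_{p_2}(W)\ge M^{b/5}$ by \eqref{eq:tall}. Otherwise, Lemma~\ref{l:shade} applies to the level of $A$. All vertices of $A$ are shaded, so $t_{p_2}(W)\ge m^{1-o(1)}\ge M^{b/5}$. Hence \eqref{eq:finite} gives
\[
\delta_{p_*}(m)\le\exp\bigl(-(p_*-p_2)M^{b/5}/4\bigr),
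\]
which decays faster than any power of $m$.
\end{proof}

\subsection{The sumset inequality and proof of Lemma~\ref{l:growth}}\label{ss:growth}
For finite sets $X,Y\subseteq V$, let $\sigma(X,Y)$ be the Haar measure of $\{\gamma\colon\gamma X\cap Y\ne\varnothing\}$. When $\Gamma$ acts freely, this is the size of the product set $YX^{-1}$. A \emph{slab of depth $r$} is the subgraph induced by $r+1$ consecutive levels. Components are taken ignoring orientations. By transitivity, all components of all slabs of a given depth are isomorphic.

Case~(I) of the next lemma is a form of an inequality of Olson~\cite{Ols84}. We prove it by Hamidoune's method of atoms~\cite{Ham08}.

\begin{lemma}\label{l:sumset}
At least one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item For some $R\ge1$, the slabs of depth $R$ have infinite components. In this case, $\sigma(X,Y)\ge|Y|+|X|/2$ whenever $Y\ne\varnothing$ and $X$ contains a set of the form $N^R(v)$.
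\item For every vertex $v$, the set $N^1(v)$ meets at least two components of the subgraph induced by $\{h>h(v)\}$. In this case, $\sigma(X,Y)\ge2|Y|$ whenever $X$ contains a set of the form $N^1(v)$ and $Y$ is contained in a set of the form $N^{-s}(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the condition in~(II) fails. Then there is $s$ such that each set $N^1(v)$ lies in one component of the slab of depth $s$ with bottom level $h(v)+1$. Adding a new bottom level to a slab of depth at least $s$ therefore merges no components. For $n\ge s$, the set $N^n(o)$ lies in one component of the slab with levels $0,\dots,n$. Hence it lies in one component of the slab with levels $n-s,\dots,n$. If these components were finite, then $|N^n(o)|$ would be bounded, which would give $p_c=1$. So the condition in~(I) holds.

In case~(II), choose $x_1,x_2\in N^1(v)$ in different components of $\{h>h(v)\}$. The set $Y$ lies in a single component of the subgraph induced by its own level and all higher levels. So the sets $\{\gamma\colon\gamma x_1\in Y\}$ and $\{\gamma\colon\gamma x_2\in Y\}$ are disjoint. Each has measure $|Y|$, which gives the inequality.

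In case~(I), fix $X$ and put $f(Y)=\sigma(X,Y)-|Y|$. This function is nonnegative, submodular and $\Gamma$-invariant. Its values are integer multiples of the measure of the pointwise stabiliser of $X$. So it attains its minimum over finite nonempty sets. Let $Q$ be a smallest set attaining this minimum. If $Q\cap\gamma Q\ne\varnothing$, then $Q\cap\gamma Q$ also attains it by submodularity, and hence $\gamma Q=Q$. Thus the translates of $Q$ partition $V$ into finite \emph{blocks}.

Suppose that $X$ meets exactly $j$ blocks, and choose $x_1,\dots,x_j\in X$, one in each. Then $\{\gamma\colon\gamma X\cap Q\ne\varnothing\}$ is the disjoint union of the sets $\{\gamma\colon\gamma x_i\in Q\}$. Hence $f(Q)=(j-1)|Q|$. If $j\ge2$, this is at least $j|Q|/2\ge|X|/2$, as required.

If $j=1$, then by transitivity every set $N^R(v)$ lies in one block. Consider a slab of depth $R$. For each of its vertices $x$, the vertices of the top level that can be reached from $x$ form a nonempty subset of some $N^R(v)$. They therefore determine a block. Adjacent vertices determine the same block. So each component of the slab has finitely many vertices on the top level, and is therefore finite. This contradicts~(I).
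\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:growth}]
We first check that the reversed digraph percolates at $p_0$. Fix $q\in(p_c,p_0)$. Apply Lemma~\ref{l:hitting} to the reversed digraph, with $B$ a whole level, and use \eqref{eq:monotone}. For all $n$ and all $p\ge p_0$, this gives
\[
\PP_p(\xi_{-n}(o)\ne\varnothing)\ge\vartheta\coloneqq1-e^{-(p_0-q)\theta(q)}>0.
\]
Write $\theta_r(p)=\PP_p(\xi_r(o)\ne\varnothing)$. Choose $r\ge1$ such that $\theta(p_0)/\theta_r(p_0)>1-\vartheta/8$, with $r\ge R$ in case~(I) of Lemma~\ref{l:sumset}. Since $\theta_r$ is continuous and $\theta$ is nondecreasing, there is $p_1\in(p_0,1)$ such that
\begin{equation}\label{eq:ratio}
\theta(p)/\theta_r(p)\ge1-\vartheta/8\qquad\text{for all }p\in[p_0,p_1].
\end{equation}
Put $y_p(n)=\inf_{j\ge n}\chi_p(j)$. We claim that, for a large constant $C_0$,
\begin{equation}\label{eq:doubling}
y_{p+\eps}(4n)\ge(1+\vartheta/4)\,y_p(n)\qquad\text{whenever }p_0\le p<p+\eps\le p_1\text{ and }n\ge C_0\eps^{-2r}.
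\end{equation}

Fix $N\ge4n$. We first show that opening a single slab of depth $2r$ increases the expected width at level $N$ by a constant factor. Let $n\le k\le2n-2r$. Take a $p$-configuration, and open all edges between levels $k$ and $k+2r$. Put $\ell=N-k-2r$ and
\[
X=N^r(\xi_k(o)),\qquad Y_w=N^{-r}(\xi_{-\ell}(w)).
\]
A vertex $w$ on level $N$ is now reached from $o$ if and only if $X\cap Y_w\ne\varnothing$. These two sets are independent. By \eqref{eq:haar} and the invariance of Haar measure under inversion, the expected number of such $w$ is $\EE\sigma(X,Y)$, where $Y$ is a copy of $Y_o$ independent of $X$.

Clearly $\EE|X|\ge\chi_p(k+r)\ge y_p(n)$. Next, if $x\in\xi_{-(\ell+r)}(o)$, then $x\in Y_o$ and $\xi_r(x)\ne\varnothing$. These two events are independent. Hence $\theta_r(p)\,\EE|Y|\ge\chi_p(\ell+r)\ge y_p(n)$. In case~(I), Lemma~\ref{l:sumset} and \eqref{eq:ratio} give
\[
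\EE\sigma(X,Y)\ge\PP(X\ne\varnothing)\,\EE|Y|+\tfrac12\,\PP(Y\ne\varnothing)\,\EE|X|\ge\Bigl(1-\frac\vartheta8+\frac\vartheta2\Bigr)y_p(n).
\]
In case~(II), they give
\[
\EE\sigma(X,Y)\ge2\,\PP(X\ne\varnothing)\,\EE|Y|\ge2\,(1-\vartheta/8)\,y_p(n).
\]
In both cases, $\EE\sigma(X,Y)\ge(1+3\vartheta/8)\,y_p(n)$.

We now show that sprinkling achieves almost the same gain. Choose $I=\lfloor n/(2r)\rfloor$ edge-disjoint slabs of depth $2r$ between levels $n$ and $2n$. For $w$ on level $N$, let $U_w\le I$ be the number of these slabs such that $o\to w$ holds once that slab alone is opened. We have shown that
\[
\sum_w\EE U_w\ge I\,(1+3\vartheta/8)\,y_p(n).
\]
Open each edge additionally with probability $\eps$. The result is a percolation with parameter at most $p+\eps$. Each slab counted by $U_w$ contains $2r$ edges whose opening joins $o$ to $w$. So, given the $p$-configuration, the new probability that $o\to w$ is at least
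\[
1-(1-\eps^{2r})^{U_w}\ge\frac{U_w}I\bigl(1-(1-\eps^{2r})^I\bigr),
\]
where the inequality is by concavity. The last factor is as close to $1$ as we like when $C_0$ is large. Taking expectations and summing over $w$ proves \eqref{eq:doubling}.

Finally, apply \eqref{eq:doubling} at the scales $4^in$ with increments $(C_0/(4^in))^{1/(2r)}$, for $i=0,1,2,\dots$. These increments sum to $C_1n^{-\beta}$, where $\beta=1/(2r)$ and $C_1$ is a constant. By \eqref{eq:monotone}, $y_p(n)\ge\theta(p_0)\chi_p^*(n)$. Hence, for $N\ge4^in$,
\[
\chi_{p+\eps}(N)\ge(1+\vartheta/4)^i\,\theta(p_0)\,\chi_p^*(n).
\]
The lemma follows with $a=\log_4(1+\vartheta/4)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences and the role of unimodularity}\label{s:consequences}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) The lower bound comes from closing a minimum cut. A finite cluster is a rooted set with no open boundary edge, so Theorem~\ref{thm:main} gives the first two upper bounds. For the third, it suffices to show that $|\partial W|\ge cn$ for every finite set $W$ containing a path $v_0,\dots,v_n$. We use the two cases of Lemma~\ref{l:sumset}.

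In case~(I), the path meets $\lfloor n/R\rfloor$ edge-disjoint slabs of depth $R$. Each of them contains an edge with exactly one endpoint in $W$. Since in-degrees equal out-degrees, exactly half of all edges with one endpoint in $W$ belong to $\partial W$. Thus $|\partial W|\ge\max\{1,\lfloor n/R\rfloor/2\}$.

In case~(II), for each $i<n$ take an infinite path from $v_i$ whose first step enters a component of $\{h>h(v_i)\}$ that does not contain $v_{i+1}$. These $n$ paths are edge-disjoint, and each uses an edge of $\partial W$.

(b) The first claim is Theorem~\ref{thm:main} with $S=\{o\}$ and $m=\Phi_G(n)$. By the Borel--Cantelli lemma over integers $m$, almost surely $|\partial_pW|\ge c\Phi_G(W)$ for all finite rooted $W$ with $\Phi_G(W)$ large enough. If $C_o$ is infinite, every finite rooted $W$ also has $|\partial_pW|\ge1$. The second claim follows.

(c) With the stated probability, every finite set rooted at $S$ has at least $c\Phi_G(S)$ open boundary edges. The same then holds for every finite set containing $S$, by passing to its rooted part. Menger's theorem and compactness give the paths.

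(d) We adapt Thomassen's criterion~\cite{Tho92}. A transient transitive graph has at least cubic growth, and hence satisfies a three-dimensional isoperimetric inequality (see \cite{LP16}). Since in-degrees equal out-degrees, this gives $\Phi_G(n)\ge cn^{2/3}$. By~(b), almost surely on $\{|C_o|=\infty\}$ there is $c'>0$ with $|\partial_pW|\ge c'|W|^{2/3}$ for all finite $W$ rooted at $o$.

Let $f\colon C_o\to[0,1]$ have finite support, with $f(o)=1$. Let $\mathcal D$ be its Dirichlet energy on the open edges of $C_o$. For $s\in[0,1)$, let $W_s$ be the set of vertices reached from $o$ by open paths inside $\{f>s\}$. These sets are nested, and every $e\in\partial_pW_s$ has $f(e^-)>s\ge f(e^+)$.

Let $I_j=\{s\colon2^j\le|W_s|<2^{j+1}\}$. At most $d2^{j+1}$ edges belong to $\partial_pW_s$ for some $s\in I_j$. By the Cauchy--Schwarz inequality,
\[
c'\,2^{2j/3}\,|I_j|\le\int_{I_j}|\partial_pW_s|\,\mathrm ds\le\bigl(d\,2^{j+1}\mathcal D\bigr)^{1/2}.
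\]
The lengths $|I_j|$ sum to $1$, so $\mathcal D$ is bounded below uniformly in $f$. This is equivalent to transience.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\mathbb T$ be the $3$-regular tree with a distinguished end, so that every vertex $v$ has one parent $\bar v$ and two children. Define a digraph on $\mathbb T\times\ZZ\times\ZZ$ by giving each vertex $(v,i,k)$ the following outgoing edges:
\begin{itemize}
\item $L$ parallel \emph{parent edges} to each of $(\bar v,i,k+1)$ and $(\bar v,i+1,k+1)$;
\item one \emph{child edge} to $(v',i,k+1)$ for each child $v'$ of $v$.
\end{itemize}
Let $G$ be the component of $o=(v_0,0,0)$. It is transitive, it is graded by $k$, and its out-degree is $d=2L+2$.

Every vertex sends two child edges and receives only one. So $|\partial W|\ge|W|$ for every finite $W$, and $\Phi_G(n)\ge n$. The parent edges reachable from $o$ form a quadrant of the oriented square lattice, with every edge repeated $L$ times. That lattice has critical probability less than $1$ (see \cite{Dur84}), so $p_c(G)\le1/32$ when $L$ is large.

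Let $p\in(p_c,1/16]$. Call a vertex \emph{central} if its tree coordinate is $v_0$ or an ancestor of $v_0$. At most $(j+1)^2$ central vertices on level $j$ can be reached from $o$. Consider a path of length $\ell$ that starts at a central vertex and visits no other central vertex. At least $\ell/2$ of its steps use child edges. There are at most $4^\ell$ possible vertex sequences from a given start, so the expected number of endpoints of such open paths is at most $4^\ell p^{\ell/2}\le1$. Splitting paths from $o$ at their last central vertex gives
\[
\EE_p|\xi_k(o)|\le(k+1)^3.
\]

Let $W_k=\bigcup_{j\le k}\xi_j(o)$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $|W_k|=O(k^6)$. Since $|W_k|$ does not grow exponentially, $\liminf_k|\xi_k(o)|/|W_k|=0$. The set $W_k$ is rooted at $o$ and satisfies $|\partial_pW_k|\le d|\xi_k(o)|$. This proves the first claim.

For the second claim, fix $\eps>0$ and $n\ge1$. With probability at least $\theta(p)$, there is a first $k\ge n$ with $0<|\xi_k(o)|\le\eps|W_k|$. Given the edges below this level, all edges leaving $\xi_k(o)$ are closed with probability at least $(1-p)^{d\eps|W_k|}$. In that case $C_o=W_k$. Therefore
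\[
\EE_p\bigl[(1-p)^{-d\eps|C_o|};\ n\le|C_o|<\infty\bigr]\ge\theta(p).
\]
This holds for all $n$ and all $\eps>0$. Hence $\EE_p[e^{\lambda|C_o|};\,|C_o|<\infty]=\infty$ for every $\lambda>0$, which rules out exponential decay.
\end{proof}

\end{document}
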